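\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}
\newtheorem{problem}[equation]{Problem}

\title{Linear spaces of matrices of constant corank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

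\begin{document}

\begin{abstract}
We prove that a linear space of complex $(r+2)\times n$ matrices of constant rank $r$, where $n\geq r+2$, has dimension at most $n-r+2$.
In particular, there is no five-dimensional space of square matrices of constant corank two, of any size.
This settles a case left open by Westwick in 1996, where a five-dimensional space would have produced an indecomposable rank two vector bundle on $\PP^4$.
The bound is attained for infinitely many $r$ for each value of $n-r$.
It also holds for matrices of forms of any one degree, where it improves Bruns' bound on the height of an ideal of minors.
The main tool is an inequality of Miyaoka--Yau type for the kernel bundle of a matrix of constant rank.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
We work over $\CC$.
Fix integers $1\leq r\leq m\leq n$.
A linear space of $m\times n$ matrices has \emph{constant rank $r$} if each of its nonzero elements has rank $r$.
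It is a classical problem to find the largest dimension $l(r,m,n)$ of such a space.

This is a non-emptiness problem for Fano schemes.
Let $D^{r+1}_{m,n}$ be the projective variety of matrices of rank at most $r$.
Spaces of constant rank $r$ and dimension $k+1$ form the open subscheme of the Fano scheme $\mathbf{F}_k(D^{r+1}_{m,n})$ consisting of the $k$-planes that miss $D^r_{m,n}$.
Chan and Ilten \cite{CI} and Mokhtar \cite{Mo} study the whole Fano scheme and its symmetric analogue, and decide when they are non-empty by passing to fixed points of a group action.
That method needs properness, and it does not apply to the open subscheme.

The general bounds are due to Westwick \cite{W87}:
\begin{equation}\label{eq:westwick}
n-r+1\leq l(r,m,n)\leq m+n-2r+1.
\end{equation}
They agree when $m=r$.
When $m=r+1$ they differ by one, and both occur \cite{Sy,W90}.
The first case in which it was not known whether the upper bound occurs is $m=r+2$, and in particular that of square matrices of corank two, where \eqref{eq:westwick} reads
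\[
3\leq l(n-2,n,n)\leq 5.
\]
Westwick \cite{W96} showed that the value $5$ requires $n\equiv 2,10\pmod{12}$, and that the smallest size allowed by the integrality conditions on Chern classes is $n=34$.
Infinitely many sizes satisfy these conditions.
See \cite{EM} for an account of the question.

A second motivation comes from vector bundles.
The kernel and cokernel of a five-dimensional space of constant corank two would be rank two bundles on $\PP^4$.
For $n=34$ they would be indecomposable, with $c_1=0$ and $c_2=24$ after a twist.
In characteristic zero, the only known indecomposable rank two bundles on $\PP^4$ come from the Horrocks--Mumford bundle \cite{HM}.
There is no classification of such bundles to appeal to, so a proof of non-existence has to use the matrix itself.

A third motivation comes from commutative algebra.
Bruns \cite{Br} proved that if an $m\times n$ matrix over a Noetherian ring has rank $r$, then its ideal of $r\times r$ minors, if proper, has height at most $m+n-2r+1$.
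This is sharp for suitable singular rings.
Eisenbud, Huneke and Ulrich \cite{EHU} study improvements over regular rings, and ask in their Problem~3 for better bounds when the entries are linear forms.

\subsection{Main results}
Our first result says that the upper bound in \eqref{eq:westwick} is never attained when $m=r+2$.

\begin{theorem}\label{thm:main}
Let $r\geq1$ and $n\geq r+2$.
Then $l(r,r+2,n)\leq n-r+2$.
In particular, for no $n$ is there a five-dimensional space of $n\times n$ matrices of constant rank $n-2$.
\end{theorem}

Theorem~\ref{thm:main} is a special case of the next statement.
Both are proved in \S\ref{sec:two}.

\begin{theorem}\label{thm:height}
Let $r\geq 1$ and $n\geq r+2$.
Let $A$ be an $(r+2)\times n$ matrix of rank $r$ whose entries are forms of the same positive degree in a polynomial ring over $\CC$.
Then the ideal of $r\times r$ minors of $A$ has height at most $n-r+2$.
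\end{theorem}

Together with Westwick's examples and his divisibility condition, which we recall in \S\ref{sec:sharp}, this gives the following values.

\begin{corollary}\label{cor:values}
Let $r\geq1$ and $n\geq r+2$.
Then $l(r,r+2,n)$ is $n-r+1$ or $n-r+2$.
It is $n-r+2$ if $n-r+1$ divides $r$, and it is $n-r+1$ if $n-r+1$ does not divide $r(r+1)$.
In particular, for $n\geq3$,
\[
l(n-2,n,n)=
\begin{cases}
3 & \text{if } n\equiv 0 \pmod 3,\\
3\text{ or }4 & \text{if } n\equiv 1 \pmod 3,\\
4 & \text{if } n\equiv 2 \pmod 3.
\end{cases}
\]
\end{corollary}

These results come from a constraint on the kernel bundle that is available in every corank.
We prove it in \S\ref{sec:affine}.

\begin{theorem}\label{thm:MY}
Let $A:\cO(-e)^{\oplus m}\to\cO^{\oplus n}$ be a map of constant rank $r\geq1$ on $\PP^k$, where $e\geq 1$ and $k\geq n-r+2$.
Suppose its kernel $K$ has rank $p\geq1$, and write $c_1(K)=-\alpha h$ and $c_2(K)=\beta h^2$ with $h=c_1(\cO(e))$.
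If $K$ is slope semistable, or if $p=2$, then
\[
p\,\alpha^2-2(p+1)\beta\leq \frac{p(p+1)^2(p+2)}{12}.
\]
\end{theorem}

The right-hand side does not depend on the size of $A$.
With zero in its place, this would be the Miyaoka--Yau inequality, with $K$ in the role of the tangent bundle of a $p$-dimensional variety.
For $p=2$ it reads $\alpha^2-3\beta\leq3$.
A five-dimensional space of square matrices of corank two has $\alpha^2-3\beta=(r+4)/4$, so Theorem~\ref{thm:MY} excludes every $r>8$ at once.

Here is the idea of the proof.
For a general vector $u$, the equation $A(x)v=u$ is solvable exactly when $x$ lies on a subvariety $F\subseteq\PP^k$ of codimension $n-r$.
The solutions $v$ form an affine bundle over $F$ modeled on $K$.
The affine-linear functions on its fibers form a vector bundle $\cP$, which is an extension of $K^\vee$ by $\cO_F$.
As $u$ varies, these functions can be differentiated with respect to $v$.
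This forces $\cP$ to be nearly semistable, and then Bogomolov's inequality applies.

We do not determine $l(r,m,n)$ when both $m-r$ and $n-r$ are at least three; see \S\ref{sec:questions}.

\subsection{Related work and organization}
Sylvester \cite{Sy} introduced vector bundles and Chern classes into the study of constant rank spaces.
Ilic and Landsberg \cite{IL} determined the maximal dimension for symmetric matrices, and derived the upper bound in \eqref{eq:westwick} from a theorem of Lazarsfeld on ample bundles.
Ellia and Menegatti \cite{EM} computed $l(r,n,n)$ for $n\leq10$ using uniform bundles, and Manivel and Mir\'o-Roig \cite{MM} classified matrices of constant rank at most six.
These last two works concern small $r$, whereas the difficulty in Theorem~\ref{thm:main} lies in large $r$.
Four-dimensional spaces of skew-symmetric matrices of corank two were constructed by Westwick \cite{W96} and by Boralevi, Faenzi and Mezzetti \cite{BFM}.

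Several ingredients of our proof have well-known models.
The Chern class computation in Lemma~\ref{lem:chern} is Westwick's in the square case.
Applying Bogomolov's inequality to an extension in order to obtain a vanishing statement goes back to Mumford; see \cite{Re}.
The bundle $\cP$ plays the part of the Higgs bundle $\cO\oplus\Omega^1$ in Simpson's proof of the Miyaoka--Yau inequality \cite{Si}, and of the extension of the tangent bundle used by Tian \cite{Ti}.
Bounding the gaps of a Harder--Narasimhan filtration by a second fundamental form is the method of the Grauert--M\"ulich theorem \cite[\S3.1]{HL}.
The new point is that a matrix of constant rank carries such a structure on the generic fiber $F$.

In \S\ref{sec:prelim} we fix notation and collect facts on Chern classes and slopes.
In \S\ref{sec:affine} we construct $\cP$, bound the gaps between its slopes, and prove Theorem~\ref{thm:MY}.
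In \S\ref{sec:two} we prove Theorems~\ref{thm:main} and~\ref{thm:height}, and in \S\ref{sec:sharp} we prove Corollary~\ref{cor:values}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The kernel and cokernel bundles}
Let $k\geq2$ and $e\geq1$.
Put $\PP=\PP^k$, $L=\cO_{\PP}(e)$ and $h=c_1(L)$.
Let $V$ and $U$ be vector spaces of dimensions $m$ and $n$, and put $\cV=V\otimes L^{-1}$.
A \emph{matrix of constant rank $r$} is a map $A:\cV\to U\otimes\cO_\PP$ that has rank $r\geq1$ at every point.
It gives an exact sequence of vector bundles
\begin{equation}\label{eq:sequence}
0\longrightarrow K\longrightarrow \cV\stackrel{A}{\longrightarrow}U\otimes\cO_\PP\longrightarrow C\longrightarrow0.
\end{equation}
We write $E$ for the image of $A$, and
\[
p=\rk K=m-r,\qquad q=\rk C=n-r.
\]
We do not assume $p\leq q$ unless we say so.
Rational numbers $\alpha$ and $\beta$ are defined by $c_1(K)=-\alpha h$ and $c_2(K)=\beta h^2$.
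They are integers when $e=1$.

Let
\[
T=\{(x,u)\in\PP\times U: u\in E_x\}
\]
be the total space of $E$.
It is smooth and irreducible of dimension $k+r$.
The projection $f:T\to U$ is projective, and $f^{-1}(u)$ is the zero scheme of the section of $C$ defined by $u$.
We call $A$ \emph{dominant} if $f$ is surjective.

\begin{lemma}\label{lem:dominant}
If $c_q(C)\neq0$, then $A$ is dominant.
In general, there is a quotient $U\to U'$ such that the composition $\cV\to U'\otimes\cO_\PP$ is dominant, has constant rank $r$, and has kernel $K$.
\end{lemma}

\begin{proof}
Suppose $u\notin f(T)$.
Then $u$ defines a nowhere vanishing section of $C$, so $c_q(C)=0$.
Moreover, every fiber $E_x$ injects into $U/\CC u$, so replacing $U$ by $U/\CC u$ changes neither the rank nor the kernel.
Each such step lowers $q$ by one, and $f$ is surjective when $q=0$.
\end{proof}

Suppose now that $p=2$.
By \eqref{eq:sequence}, the total Chern class of $C$ is
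\[
c(C)=(1-\alpha h+\beta h^2)(1-h)^{-(r+2)}.
\]
Expanding, we get for $j\geq2$ that
\begin{equation}\label{eq:cj}
c_j(C)=\frac{(r+j-1)!}{j!\,(r+1)!}\,\psi(j)\,h^j,
\end{equation}
where $\psi$ is the polynomial
\[
\psi(j)=(r+j+1)(r+j)-\alpha j(r+j)+\beta j(j-1).
\]

\begin{lemma}\label{lem:chern}
Assume $p=2$, $q\geq2$ and $k=q+2$.
Then
\[
\alpha=2\Big(1+\frac rk\Big),\qquad \beta=\Big(1+\frac rk\Big)\Big(1+\frac r{k-1}\Big),
\]
and $A$ is dominant.
\end{lemma}

\begin{proof}
Since $C$ has rank $k-2$, equation \eqref{eq:cj} gives $\psi(k-1)=\psi(k)=0$.
The polynomial $\psi$ has degree at most two and $\psi(0)=r(r+1)$.
Hence
\[
\psi(j)=r(r+1)\frac{(k-j)(k-1-j)}{k(k-1)}.
\]
Comparing with $\psi(1)=(r+1)(r+2-\alpha)$ and $\psi(-r)=\beta r(r+1)$ gives the two formulas.
Finally $\psi(q)\neq0$, so $c_q(C)\neq0$ and Lemma~\ref{lem:dominant} applies.
\end{proof}

\subsection{Slopes}
In this subsection, $F$ is a smooth, projective, geometrically connected variety of dimension $t\geq2$ over a field of characteristic zero, and $h$ is an ample divisor class.
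For a class $\gamma$ of codimension $i$ put
\[
\langle\gamma\rangle=\frac{\gamma\cdot h^{t-i}}{h^t}.
\]
The slope of a nonzero torsion-free sheaf $G$ is $\mu(G)=\langle c_1(G)\rangle/\rk G$.
Thus a line bundle of class $h$ has slope one.

The sheaf $G$ has a unique Harder--Narasimhan filtration, whose quotients are torsion-free and slope semistable with strictly decreasing slopes \cite[\S1.6]{HL}.
By uniqueness, the filtration over the algebraic closure descends to the ground field, so we need not distinguish between the two.
The \emph{slopes of $G$} are the numbers
\[
\mu_{\max}(G)=\lambda_1\geq\lambda_2\geq\dots\geq\lambda_{\rk G}=\mu_{\min}(G)
\]
obtained by listing the slope of each quotient as many times as its rank.
We have $\Hom(G,G')=0$ whenever $\mu_{\min}(G)>\mu_{\max}(G')$.

We use three standard theorems, all of which can be checked over the algebraic closure.
\begin{enumerate}
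\item Bogomolov's inequality \cite[Theorems 3.4.1 and 7.3.1]{HL}: a slope semistable torsion-free sheaf of rank $\rho$ satisfies $\langle 2\rho c_2-(\rho-1)c_1^2\rangle\geq0$.
\item The Hodge index theorem: $\langle D^2\rangle\leq\langle D\rangle^2$ for every divisor class $D$.
\item Kodaira vanishing: $H^1(F,M^{-1})=0$ for every ample line bundle $M$.
\end{enumerate}

\begin{lemma}\label{lem:bogomolov}
Let $G$ be a vector bundle of rank $\rho$ on $F$ with slopes $\lambda_1,\dots,\lambda_\rho$.
If $c_1(G)$ is a rational multiple of $h$, then
\[
\big\langle(\rho-1)c_1(G)^2-2\rho\, c_2(G)\big\rangle\leq\sum_{i<j}(\lambda_i-\lambda_j)^2.
\]
\end{lemma}

\begin{proof}
Let $Q$ be a quotient of the Harder--Narasimhan filtration.
By (1) and (2),
\[
\langle c_1(Q)^2-2c_2(Q)\rangle\leq\frac{\langle c_1(Q)^2\rangle}{\rk Q}\leq (\rk Q)\,\mu(Q)^2.
\]
The class $c_1^2-2c_2$ is additive in exact sequences, so $\langle c_1(G)^2-2c_2(G)\rangle\leq\sum_i\lambda_i^2$.
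By hypothesis, $\langle c_1(G)^2\rangle=(\sum_i\lambda_i)^2$.
Now use $\rho\sum_i\lambda_i^2-(\sum_i\lambda_i)^2=\sum_{i<j}(\lambda_i-\lambda_j)^2$.
\end{proof}

\section{The bundle of affine functions}\label{sec:affine}

Until the proof of Theorem~\ref{thm:MY}, we assume that $A$ is dominant, that $p\geq1$, and that $k\geq q+2$.

\subsection{The generic fiber}
Let $F$ be the fiber of $f:T\to U$ over the generic point of $U$.
It is an integral closed subscheme of $\PP^k_{\CC(U)}$ of dimension $k-q\geq2$.
It is the zero scheme of the section of $C$ defined by the generic vector $u\in U\otimes\CC(U)$.

The scheme $F$ is a subset of $T$, and its structure sheaf is the restriction of $\cO_T$.
This has three consequences.
First, $F$ is regular, so it is a smooth, projective, geometrically connected variety over the field $\Bbbk=H^0(F,\cO_F)$, a finite extension of $\CC(U)$.
Second, the morphism $F\to\PP$ is flat.
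Third, differential operators on $T$ act on $F$, even when they are not $\Bbbk$-linear.

We write $G_F$ for the pullback to $F$ of a sheaf $G$ on $\PP$.
Slopes on $F$ and on $\PP$ are both taken with respect to $h$, so $\mu(G_F)=\mu(G)$ for torsion-free $G$.

Let $W$ be the total space of $\cV$.
The surjection $\cV\to E$ makes $W$ an affine bundle over $T$, with fibers of dimension $p$.

\begin{definition}
The \emph{bundle of affine functions} $\cP$ is the restriction to $F$ of the sheaf on $T$ of functions on $W$ that have degree at most one on the fibers of $W\to T$.
\end{definition}

To describe $\cP$ locally, take an open set $B\subseteq\PP$ on which $\cV$ has a frame whose first $p$ members form a frame of $K$.
Let $y_1,\dots,y_p,z_1,\dots,z_r$ be the dual coordinates.
Over $B$ we then have
\begin{equation}\label{eq:coordinates}
W=B\times\mathbb{A}^p_y\times\mathbb{A}^r_z,\qquad T=B\times\mathbb{A}^r_z,
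\end{equation}
and $\cP$ is free with basis $1,y_1,\dots,y_p$.
Taking linear parts gives an exact sequence
\begin{equation}\label{eq:extension}
0\longrightarrow\cO_F\longrightarrow\cP\longrightarrow K_F^\vee\longrightarrow0.
\end{equation}
In particular, $\cP$ has rank $p+1$, and
\begin{equation}\label{eq:chernP}
c_1(\cP)=\alpha h,\qquad c_2(\cP)=\beta h^2.
\end{equation}

\begin{lemma}\label{lem:generated}
The linear functions on $W$ define a surjection $\cV_F^\vee=V^*\otimes L_F\to\cP$.
Its dual identifies $\cP^\vee$ with the subbundle $A^{-1}(\cO_F\cdot u)$ of $\cV_F$.
Every slope of $\cP$ is at least one.
\end{lemma}

\begin{proof}
In the coordinates \eqref{eq:coordinates}, the map sends the linear form $y_i$ to $y_i$ and the linear form $z_j$ to $z_j\cdot1$.
The functions $z_j$ are the coordinates of $u$ in a frame of $E$.
They have no common zero on $F$, because $u\neq0$.
Thus the map is surjective, and its kernel is the annihilator of $u$ in $E_F^\vee\subseteq\cV_F^\vee$.
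This proves the first two statements.
The last follows because $V^*\otimes L_F$ is semistable of slope one.
\end{proof}

\subsection{Invariant subsheaves}
A local section $v$ of $\cV$ defines a vector field $\partial_v$ on $W$, namely the derivative in the direction $v$ along the fibers of $W\to\PP$.
In the coordinates \eqref{eq:coordinates}, it is an $\cO_B$-linear combination of the $\partial/\partial y_i$ and the $\partial/\partial z_j$.
Hence $\partial_v$ preserves both $\cO_T$ and the affine functions.
It therefore acts on $\cO_F$ and on $\cP$, and
\begin{equation}\label{eq:leibniz}
\partial_v(g\phi)=g\,\partial_v\phi+(\partial_vg)\,\phi\qquad (g\in\cO_F,\ \phi\in\cP).
\end{equation}
The operator $\partial_v$ depends $\cO_\PP$-linearly on $v$.
We extend it $\cO_F$-linearly to local sections $v$ of $\cV_F$.

Let $S\subseteq\cP$ be a coherent subsheaf.
By \eqref{eq:leibniz}, the map
\begin{equation}\label{eq:sff}
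\sigma_S:\cV_F\otimes S\longrightarrow\cP/S,\qquad v\otimes\phi\longmapsto\partial_v\phi \bmod S,
\end{equation}
is $\cO_F$-linear.
We call $S$ \emph{invariant} if $\sigma_S=0$.

\begin{lemma}\label{lem:invariant}
Let $S\subseteq\cP$ be nonzero, saturated and invariant.
Then $S$ contains $\cO_F$, and $S/\cO_F=\cN_F$ for a saturated subsheaf $\cN\subseteq K^\vee$ on $\PP$.
\end{lemma}

\begin{proof}
Let $\FF_0$ be the function field of $\PP$.
The function field of $F$ is $\FF=\FF_0(z_1,\dots,z_r)$.
The generic stalk $S_\eta$ is an $\FF$-subspace of the span of $1,y_1,\dots,y_p$, and it is stable under all $\partial/\partial y_i$ and $\partial/\partial z_j$.

Take a nonzero element $a_0+\sum_i a_iy_i$ of $S_\eta$.
Either it equals $a_0$, or one of its derivatives $a_i$ with $i\geq1$ is nonzero.
In both cases $1\in S_\eta$.
Since $S$ is saturated, it contains $\cO_F$.

The quotient $S_\eta/\FF$ is a subspace of $\FF^p$ that is stable under coordinatewise differentiation by each $z_j$.
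Take its basis in reduced row echelon form.
The derivative of a basis vector lies in the subspace and vanishes in every pivot position, so it is zero.
As the characteristic is zero, the basis vectors have entries in $\FF_0$.
Their $\FF_0$-span is the generic stalk of a saturated subsheaf $\cN\subseteq K^\vee$.

Since $F\to\PP$ is flat, $\cN_F$ is a saturated subsheaf of $K_F^\vee$.
So is $S/\cO_F$.
They agree at the generic point, hence they are equal.
\end{proof}

\subsection{Gaps between the slopes}

\begin{proposition}\label{prop:gaps}
Assume that $K$ is slope semistable or that $p=2$.
Then the slopes $\lambda_1\geq\dots\geq\lambda_{p+1}$ of $\cP$ satisfy $\lambda_i-\lambda_{i+1}\leq1$ for all $i$.
\end{proposition}

\begin{proof}
Suppose $\lambda_i-\lambda_{i+1}>1$, and let $S\subset\cP$ be the member of the Harder--Narasimhan filtration of rank $i$.
Since $\cV_F\otimes S$ is a direct sum of copies of $S\otimes L_F^{-1}$, we have
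\[
\mu_{\min}(\cV_F\otimes S)=\lambda_i-1>\lambda_{i+1}=\mu_{\max}(\cP/S).
\]
Therefore the map \eqref{eq:sff} vanishes.
By Lemma~\ref{lem:invariant}, there is an exact sequence
\begin{equation}\label{eq:S}
0\longrightarrow\cO_F\longrightarrow S\longrightarrow\cN_F\longrightarrow0,
\end{equation}
where $\cN\subseteq K^\vee$ is saturated of rank $i-1<p$.
By Lemma~\ref{lem:generated}, we have $\mu_{\min}(S)=\lambda_i\geq1$.
In particular $S\neq\cO_F$, so $i\geq2$.

Suppose first that $K$ is semistable.
Then $\mu(\cN)\leq\alpha/p$.
Since $\alpha=\sum_j\lambda_j>0$, we get
\[
\mu(S)\leq\frac{i-1}{i}\cdot\frac{\alpha}{p}<\frac{p}{p+1}\cdot\frac{\alpha}{p}=\mu(\cP).
\]
This is impossible for a member of the Harder--Narasimhan filtration.

Now suppose that $p=2$, so that $i=2$.
The sheaf $\cN$ is saturated of rank one in a vector bundle, so it is a line bundle $\cO_\PP(d)$.
We have $d>0$ because $\mu(S)>0$.
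Since $\dim F\geq2$, Kodaira vanishing gives $H^1(F,\cN_F^{-1})=0$, and \eqref{eq:S} splits.
Then $\cO_F$ is a quotient of $S$, which contradicts $\mu_{\min}(S)\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MY}]
By Lemma~\ref{lem:dominant} we may assume that $A$ is dominant.
This does not change $K$ and does not increase $q$, so we still have $k\geq q+2$.
By \eqref{eq:chernP}, Lemma~\ref{lem:bogomolov} and Proposition~\ref{prop:gaps},
\[
p\,\alpha^2-2(p+1)\beta\leq\sum_{i<j}(\lambda_i-\lambda_j)^2\leq\sum_{1\leq i<j\leq p+1}(j-i)^2=\frac{p(p+1)^2(p+2)}{12}.\qedhere
\]
\end{proof}

\section{Corank two}\label{sec:two}

In this section we show that there is no matrix of constant rank with
\begin{equation}\label{eq:hypothesis}
p=2,\qquad q\geq2,\qquad k=q+2.
\end{equation}
By Lemma~\ref{lem:chern}, such a matrix is dominant, so \S\ref{sec:affine} applies to it and $F$ is a surface.
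Using the lower bound on the slopes as well as the bound on their gaps, we first reduce to a single numerical case.

\begin{proposition}\label{prop:reduction}
If \eqref{eq:hypothesis} holds, then $k=4$, $r=8$, and the slopes of $\cP$ are $3,2,1$.
\end{proposition}

\begin{proof}
Put $s=r/k>0$.
Since $k\geq4$, Lemma~\ref{lem:chern} gives
\[
\alpha=2(1+s),\qquad \beta=(1+s)\Big(1+\frac{k}{k-1}s\Big)\leq(1+s)\Big(1+\frac43s\Big),
\]
with equality only if $k=4$.
Hence
\begin{equation}\label{eq:lower}
2\alpha^2-6\beta\geq8(1+s)^2-(1+s)(6+8s)=\alpha,
\end{equation}
again with equality only if $k=4$.

Let $\lambda_1\geq\lambda_2\geq\lambda_3$ be the slopes of $\cP$, and put $a=\lambda_1-\lambda_2$ and $b=\lambda_2-\lambda_3$.
By Proposition~\ref{prop:gaps} and Lemma~\ref{lem:generated}, we have $0\leq a,b\leq1$ and $\lambda_3\geq1$.
Lemma~\ref{lem:bogomolov} now gives
\begin{equation}\label{eq:upper}
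\begin{split}
2\alpha^2-6\beta&\leq a^2+b^2+(a+b)^2\\
&=a^2+2b^2+(a^2+2ab)\\
&\leq a+2b+3\\
&\leq a+2b+3\lambda_3=\lambda_1+\lambda_2+\lambda_3=\alpha.
\end{split}
\end{equation}
Thus equality holds throughout \eqref{eq:lower} and \eqref{eq:upper}.
This forces $k=4$, $a=b=1$ and $\lambda_3=1$.
Then $\alpha=6$, so $s=2$ and $r=8$.
\end{proof}

For linear forms, the remaining case is already excluded by Westwick's integrality conditions \cite{W96}.
We give an argument that works in every degree $e$.

\begin{proposition}\label{prop:none}
No matrix of constant rank satisfies \eqref{eq:hypothesis}.
\end{proposition}

\begin{proof}
Suppose there is one.
By Proposition~\ref{prop:reduction} and Lemma~\ref{lem:chern}, we have $k=4$, $q=2$, $r=8$, $\alpha=6$ and $\beta=11$.
It follows that
\begin{equation}\label{eq:last-chern}
c_1(C)=4h,\qquad c_2(C)=6h^2,\qquad c_2(K\otimes L)=(\beta-\alpha+1)h^2=6h^2.
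\end{equation}
Any two surfaces in $\PP^4$ meet, so the smooth surface $F\subset\PP^4_{\CC(U)}$ is geometrically connected over $\CC(U)$.
That is, $\Bbbk=\CC(U)$.

\emph{Step 1: no nonzero form of degree $e$ vanishes on $F$.}
On $\PP^4_\Bbbk$ we have the Koszul resolution
\[
0\longrightarrow L^{-4}\longrightarrow C^\vee\longrightarrow\cI_F\longrightarrow0.
\]
Line bundles on $\PP^4$ have no first cohomology, so it is enough to show that $H^0(C^\vee(e))=0$.
We may check this over $\CC$.
Suppose it fails, and let $d\leq e$ be the least integer with $H^0(C^\vee(d))\neq0$.
By minimality, the zero scheme $Z$ of a nonzero section of $C^\vee(d)$ is empty or of pure codimension two.
By \eqref{eq:last-chern},
\[
\deg Z=6e^2-4ed+d^2.
\]
The section gives a surjection $C\to\cI_Z(d)$.
Since $C$ is globally generated, so is $\cI_Z(d)$, and therefore $\deg Z\leq d^2$.
This gives $6e^2\leq4ed\leq4e^2$, a contradiction.

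\emph{Step 2: there is a nonzero $v\in V\otimes\Bbbk$ such that $Av$ is proportional to $u$ along $F$.}
The last quotient $Q$ of the Harder--Narasimhan filtration of $\cP$ is torsion-free of rank one and slope one.
By Lemma~\ref{lem:generated}, the sheaf $Q\otimes L_F^{-1}$ is globally generated.
Its double dual is a line bundle of slope zero, in which a nonzero section vanishes nowhere.
Hence $Q\otimes L_F^{-1}\cong\cO_F$.
The composition
\[
V^*\otimes\cO_F\longrightarrow\cP\otimes L_F^{-1}\longrightarrow\cO_F
\]
is given by a nonzero vector $v\in V\otimes\Bbbk$.
Dualizing shows that $v\otimes L_F^{-1}$ lies in $\cP^\vee$, which is $A^{-1}(\cO_F\cdot u)$ by Lemma~\ref{lem:generated}.

\emph{Step 3: conclusion.}
The image of $Av$ in $(U\otimes\Bbbk)/\Bbbk u$ is a vector of forms of degree $e$ that vanish on $F$.
By Step 1 it is zero.
Thus $Av=g\,u$ on all of $\PP^4_\Bbbk$, for some form $g$ of degree $e$.
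The image of $Av$ in $C\otimes L$ is zero, while the section of $C$ defined by $u$ is not zero.
Hence $g=0$.
Now $v$ is a nowhere vanishing section of the rank two bundle $K\otimes L\subseteq V\otimes\cO$ on $\PP^4_\Bbbk$.
This gives $c_2(K\otimes L)=0$, which contradicts \eqref{eq:last-chern}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:height}]
Put $q=n-r\geq2$, and suppose the ideal of $r\times r$ minors has height at least $q+3$.
Then the ambient projective space has dimension at least $q+2$, and a general linear subspace $\PP^{q+2}$ misses the zero locus of this ideal.
The restriction of $A$ to that subspace has constant rank $r$.
Viewed as a map $\cO(-e)^{\oplus(r+2)}\to\cO^{\oplus n}$, it satisfies \eqref{eq:hypothesis}.
This contradicts Proposition~\ref{prop:none}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A space of constant rank $r$ and dimension $d$ is a matrix of linear forms in $d$ variables, of rank $r$, whose $r\times r$ minors vanish simultaneously only at the origin.
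The ideal they generate has height $d$.
Now apply Theorem~\ref{thm:height}.
\end{proof}

\section{Sharpness}\label{sec:sharp}

The material in this section is known, and we include it for completeness.
Let $B_d$ be the space of binary forms of degree $d$ in variables $x,y$.

\begin{example}\label{ex:multiplication}
Multiplication by a nonzero element of $B_q$ is an injective map $B_{r-1}\to B_{r+q-1}$.
This gives a $(q+1)$-dimensional space of $r\times(r+q)$ matrices of constant rank $r$.
\end{example}

\begin{example}[cf.\ \cite{W90}]\label{ex:jacobian}
Let $q\geq1$ and $r=(q+1)s$ with $s\geq1$.
For a nonzero $\varphi\in B_{q+1}$, consider the map
\[
B_r\longrightarrow B_{r+q-1},\qquad g\longmapsto \varphi_xg_y-\varphi_yg_x.
\]
By Euler's formula,
\[
y(\varphi_xg_y-\varphi_yg_x)=(q+1)(s\varphi_xg-\varphi g_x).
\]
So $g$ is in the kernel exactly when the degree zero rational function $g/\varphi^s$ does not depend on $x$, that is, when it is constant.
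The kernel is therefore spanned by $\varphi^s$.
This gives a $(q+2)$-dimensional space of $(r+1)\times(r+q)$ matrices of constant rank $r$.
\end{example}

\begin{proof}[Proof of Corollary~\ref{cor:values}]
Put $q=n-r$.
Adding zero rows to Example~\ref{ex:multiplication} gives $l(r,r+2,n)\geq q+1$, and Theorem~\ref{thm:main} gives $l(r,r+2,n)\leq q+2$.
If $q+1$ divides $r$, adding a zero row to Example~\ref{ex:jacobian} shows that the upper bound is attained.

Next suppose that a space of dimension $q+2$ exists.
Then \eqref{eq:cj}, with $e=1$ and $k=j=q+1$, gives $\psi(q+1)=0$.
Since $\alpha$ and $\beta$ are integers, $\psi(q+1)\equiv r(r+1)\pmod{q+1}$.
Thus $q+1$ divides $r(r+1)$.
The statement for square matrices is the case $q=2$.
\end{proof}

\begin{remark}
The hypothesis $q\geq2$ in \eqref{eq:hypothesis} is needed.
The transpose of Example~\ref{ex:jacobian} for $q=2$ is a matrix on $\PP^3$ with kernel of rank two and cokernel of rank one.
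It has $\alpha^2-3\beta=(s+1)(2-s)/2$, in agreement with Theorem~\ref{thm:MY}.
\end{remark}

\section{Further questions}\label{sec:questions}

By \eqref{eq:westwick} and Theorem~\ref{thm:main}, the lower bound $n-r+1$ is within one of $l(r,m,n)$ whenever $m-r\leq2$.

\begin{question}
Is $l(r,m,n)\leq n-r+2$ for all $r\leq m\leq n$?
\end{question}

Theorem~\ref{thm:MY} alone will not answer this.
For example, the Chern classes forced on the kernel of a seven-dimensional space of square matrices of corank three satisfy its inequality.
One might look for an inequality that involves the higher Chern classes of $\cP$.

In corank two, Corollary~\ref{cor:values} leaves a choice between two values in some residue classes.
For square matrices with $n\equiv1\pmod3$ both values occur, since $l(2,4,4)=3$ and $l(8,10,10)=4$ (see \cite{W96,EM}).

\begin{problem}
Determine the integers $n\equiv1\pmod3$ for which $l(n-2,n,n)=4$.
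\end{problem}

Finally, our proof uses that all entries of the matrix have the same degree, both to compute Chern classes and to bound the gaps between slopes.

\begin{question}
Does Theorem~\ref{thm:height} hold for every $(r+2)\times n$ matrix of rank $r$, with $n\geq r+2$, whose entries lie in the maximal ideal of a regular local ring containing $\mathbb{Q}$?
\end{question}

\end{document}
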